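\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\def\R{\mathbb R}

\title[Optimal Liouville type theorems]{Optimal Liouville type theorems for stable solutions of fractional elliptic problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $0<s<1$, $p,q\ge1$ and $pq>1$. We prove that the fractional Lane--Emden system
$$(-\Delta)^su=v^p,\qquad(-\Delta)^sv=u^q\qquad\text{in }\R^N$$
has a stable positive solution if and only if $(p,q)$ lies on or above an explicit curve of Joseph--Lundgren type. No symmetry, boundedness or decay is assumed. We also find the optimal range in the Liouville theorem for bounded stable solutions of $(-\Delta)^su=f(u)$ when $f$ vanishes to a finite order at the origin.
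\end{abstract}
\maketitle

\section{Introduction}

Fix $0<s<1$ and let
$$(-\Delta)^su(x)=c_{N,s}\,\mathrm{P.V.}\int_{\R^N}\frac{u(x)-u(y)}{|x-y|^{N+2s}}\,dy$$
be the operator with symbol $|\xi|^{2s}$. It acts pointwise on the class $\mathcal X$ of functions that belong to $C^{2\sigma}_{\rm loc}(\R^N)$ for some $\sigma>s$ and are integrable against $(1+|x|)^{-N-2s}$. We study stable solutions in $\mathcal X$ of the equation
\begin{equation}\label{eq}
(-\Delta)^su=f(u)\quad\text{in }\R^N
\end{equation}
and of the system
\begin{equation}\label{sys}
(-\Delta)^su=v^p,\qquad(-\Delta)^sv=u^q\quad\text{in }\R^N .
\end{equation}
The results are expressed through
$$\ell=\frac{N-2s}2,\qquad b(z)=2^s\frac{\Gamma(z/2+s)}{\Gamma(z/2)},\qquad\lambda(z)=b(z)\,b(2\ell-z).$$
Recall that $(-\Delta)^s|x|^{-z}=\lambda(z)|x|^{-z-2s}$ for $0<z<2\ell$.

\subsection{Fractional elliptic equation}
A solution of \eqref{eq} is stable if, for every $\varphi\in C_c^\infty(\R^N)$,
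\begin{equation}\label{stabeq}
\int f'(u)\varphi^2\,dx\le[\varphi]^2:=\frac{c_{N,s}}2\iint\frac{(\varphi(x)-\varphi(y))^2}{|x-y|^{N+2s}}\,dx\,dy .
\end{equation}
For $s=1$, Farina \cite{Far} settled the case of a power, and Dupaigne and Farina \cite{DF} treated convex nonlinearities. Duong and Nguyen \cite{DN} proved a fractional version of the latter result.

\medskip\noindent{\bf Theorem A.} {\it Let $f\in C^0([0,\infty))\cap C^2((0,\infty))$ be convex, nondecreasing and positive on $(0,\infty)$. Suppose that $f'^2/(ff'')$ has a limit $q_0$ at $0^+$, and let $p_0$ be the conjugate exponent of $q_0$. Then \eqref{eq} has no nontrivial bounded nonnegative stable solution if $N<10s$, if $N=10s$ and $p_0<\infty$, or if $N>10s$ and}
$$p_0<p_c(N,s)=\frac{(N-2s)^2-4sN+8s\sqrt{s(N-s)}}{(N-10s)(N-2s)}.$$

For a pure power, D\'avila, Dupaigne and Wei \cite{DDW} reached a larger exponent by means of a monotonicity formula. For general convex $f\ge0$, Xiao \cite{Xiao} recently proved a universal H\"older estimate and a Liouville theorem in the dimensions where \eqref{gelf} below holds strictly, all of which satisfy $N\le9$. Our first result gives the optimal exponent in every dimension.

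\begin{theorem}\label{t1}
Let $f\in C^0([0,\infty))\cap C^1((0,\infty))$ satisfy
\begin{equation}\label{hyp}
0<f(t)<tf'(t)\ \text{ for }t>0,\qquad\lim_{t\to0^+}\frac{tf'(t)}{f(t)}=p_0\in(1,\infty).
\end{equation}
If \eqref{eq} has a nontrivial bounded nonnegative stable solution, then
\begin{equation}\label{JL1}
\frac{2s}{p_0-1}<\ell\qquad\text{and}\qquad p_0\,\lambda\Big(\frac{2s}{p_0-1}\Big)\le\lambda(\ell).
\end{equation}
Conversely, if \eqref{JL1} holds, such a solution exists for $f(t)=t^{p_0}$.
\end{theorem}

Convexity is not required. The nonlinearities of Theorem A with $f(0)=0$ and $1<p_0<\infty$ satisfy \eqref{hyp}, because $(f/f')'\to1/p_0$ at $0^+$ and $tf'-f$ is nondecreasing. For $s=1/2$ and $N=9$, for example, $p_c\approx1.7$, while the threshold in \eqref{JL1} is about $9$.

\subsection{Fractional Lane--Emden system}
As in \cite{Cow,DN}, a positive solution of \eqref{sys} is called stable if there are positive $\zeta_1,\zeta_2\in\mathcal X$ with
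\begin{equation}\label{lin}
(-\Delta)^s\zeta_1=pv^{p-1}\zeta_2,\qquad(-\Delta)^s\zeta_2=qu^{q-1}\zeta_1\quad\text{in }\R^N.
\end{equation}
For $pq>1$, set
$$\alpha=\frac{2s(p+1)}{pq-1},\qquad\beta=\frac{2s(q+1)}{pq-1},\qquad\kappa=\frac{N-2s-\alpha-\beta}2 .$$
Then $p\beta=\alpha+2s$, $q\alpha=\beta+2s$, and $\kappa=0$ is the critical hyperbola. The Joseph--Lundgren condition is
\begin{equation}\label{JL}
\kappa>0\qquad\text{and}\qquad pq\,\lambda(\alpha)\lambda(\beta)\le\lambda\Big(\ell+\frac{\alpha-\beta}2\Big)^2 .
\end{equation}
For $p=q=p_0$ it reduces to \eqref{JL1}.

When $s=1$, this condition was introduced by Chen, Dupaigne and Ghergu \cite{CDG}, who classified radial stable solutions for $p,q\ge1$. Partial results without symmetry appear in \cite{Cow,HHM,DGH}. Li, Lu and Zhang \cite{LLZ} have now solved the local problem, allowing also H\'enon weights.

\medskip\noindent{\bf Theorem B.} {\it Let $s=1$, $N\ge3$, $p,q>0$ and $pq>1$. Then \eqref{sys} has a stable positive solution if and only if \eqref{JL} holds, with $\lambda(z)=z(N-2-z)$.}
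\medskip

Less is known for $0<s<1$. Mei and Wei \cite{MW}, building on \cite{OAI}, excluded all positive solutions when $\kappa<0$. Duong and Nguyen \cite{DN} excluded stable ones when $p\ge q>4/3$ and
$$N<2s+2\alpha\big(\varpi+\sqrt{\varpi^2-\varpi}\,\big),\qquad\varpi=\sqrt{pq(q+1)/(p+1)},$$
and under a further condition when $1<q\le4/3$. Hajlaoui \cite{Haj} enlarged this region for $p\ne q$ and treated bounded solutions for $1<q\le4/3$. On the diagonal, both works stop at $p_c(N,s)$. The proof of Theorem B applies stability to derivatives of $v^p$ and relies on the chain rule, so it does not carry over directly to $(-\Delta)^s$.

Our main result is the following.

\begin{theorem}\label{t2}
Let $0<s<1$, $N\ge1$, $p,q\ge1$ and $pq>1$. The system \eqref{sys} has a stable positive solution if and only if \eqref{JL} holds.

Moreover, for all $p,q>0$ with $pq>1$, condition \eqref{JL} implies the existence of a smooth, bounded, radial stable positive solution.
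\end{theorem}

\begin{corollary}\label{cor}
There is no stable positive solution of \eqref{sys} for any $p,q\ge1$ with $pq>1$ if $N\le2s$, or if $N>2s$ and
\begin{equation}\label{gelf}
\frac{\Gamma(\frac N2)\Gamma(1+s)}{\Gamma(\frac{N-2s}2)}\ge\frac{\Gamma(\frac{N+2s}4)^2}{\Gamma(\frac{N-2s}4)^2}.
\end{equation}
\end{corollary}

By \cite{RO}, this covers $N\le7$ for all $s$, $N=8$ for $s\ge0.29$, and $N=9$ for $s\ge0.64$. The corresponding range in \cite{DN,Haj} is $N\le10s$, with $p,q>4/3$.

Theorem \ref{t2} settles the whole range of exponents considered in \cite{DN,Haj}. We have not been able to prove that \eqref{JL} is necessary when $\min\{p,q\}<1$, a case which Theorem B includes for $s=1$.

We now describe the proofs. For Theorem \ref{t1} we test stability with $u|x|^{-\gamma}$, placing the origin at a point where $u$ is very small. The necessity part of Theorem \ref{t2} has three steps.

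$\bullet$ Write stability as a bilinear inequality for the Riesz kernel, and deduce that the energy in $B_R$ is $O(R^{2\kappa})$.

$\bullet$ Factor the Riesz potential into an inward and an outward operator, and use the factors to build one test function from $u$ and one from $v$.

$\bullet$ Estimate each test function, with the best constant, by one common quantity.

The first step follows \cite{LLZ}. The factorization is known \cite{Rub}, and the Poisson semigroup behind it is also used in \cite{Xiao}. The new ingredients are the test functions and their estimate, Proposition \ref{key}. For sufficiency we construct a monotone front in the variable $\log|x|$, in the spirit of \cite{Wei}.

Section \ref{s2} contains the necessity part of Theorem \ref{t1} and some tools common to both problems. Section \ref{s3} collects the lemmas for the system. Section \ref{s4} proves Theorem \ref{t2}, the converse in Theorem \ref{t1}, and Corollary \ref{cor}.

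\section{Proof of Theorem \ref{t1}}\label{s2}

The letters $c,C$ denote positive constants that may vary. For $N>2s$ let
$$G(x)=\frac{\Gamma(N/2-s)}{4^s\pi^{N/2}\Gamma(s)}|x|^{2s-N},\qquad m_F(R)=\int\frac{F(y)\,dy}{(R+|y|)^{N-2s}} .$$
If $F\ge0$, then $G*F\ge c\,m_F(R)$ on $B_R$. We use the following standard facts, valid for $N>2s$; see \cite[Chapter I]{Lan}, \cite{Sil} and \cite{FLS}.
\begin{itemize}
\item[(F1)] If $0\le w\in\mathcal X$ and $(-\Delta)^sw=F\ge0$, then $w-G*F$ is a nonnegative constant.
\item[(F2)] If $F\ge0$ is locally bounded and $G*F\not\equiv\infty$, then $G*F$ is locally H\"older continuous, is integrable against $(1+|x|)^{-N-2s}$, and solves $(-\Delta)^s(G*F)=F$. Locally it gains $2s$ derivatives over $F$ in H\"older spaces of noninteger order.
\item[(F3)] $G*|x|^{-z-2s}=|x|^{-z}/\lambda(z)$ for $0<z<2\ell$, and Hardy's inequality $\lambda(\ell)\int\varphi^2|x|^{-2s}dx\le[\varphi]^2$ holds on $H^s(\R^N)$.
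\end{itemize}

Put
$$A_\gamma(z)=\frac{b(z+\gamma)^2}{b(z)\,b(z+2\gamma)},\qquad\Theta(z)=\log\frac{b(z+\kappa)^2}{b(z+2)\,b(z+2\kappa)}.$$
Since $b(z+2)=(1+2s/z)b(z)$, we have $A_\kappa(z)=(1+2s/z)e^{\Theta(z)}$. Also $2\ell=\alpha+\beta+2\kappa$ and $pq=(1+2s/\alpha)(1+2s/\beta)$. Hence, for $\kappa>0$,
\begin{equation}\label{equiv}
\eqref{JL}\iff pq\le A_\kappa(\alpha)A_\kappa(\beta)\iff\Theta(\alpha)+\Theta(\beta)\ge0 .
\end{equation}

\begin{lemma}\label{gam}
Let $\kappa>0$.
\begin{enumerate}
\item[(i)] The functions $zA_\kappa(z)$ and $b(z)^2/b(2z)$ are increasing on $(0,\infty)$.
\item[(ii)] If $\kappa\le3$, then $\Theta<0$ on $(0,\infty)$. In particular, \eqref{JL} forces $\kappa>3$.
\item[(iii)] If $\Theta(z_0)\ge0$ for some $z_0>0$, then $\Theta>0$ on $[0,z_0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E=\bigcup_{n\ge0}[2n,2n+2s]$. The series for the digamma function gives
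$$\frac{b'(z)}{b(z)}=\sum_{n\ge0}\Big(\frac1{z+2n}-\frac1{z+2n+2s}\Big)=\int_E\frac{dy}{(z+y)^2}.$$
This function is positive, decreasing and at most $1/z$, so (i) follows by logarithmic differentiation. With $M=z+\kappa+y$, integration gives
$$\Theta(z)=\int_E\Big(\frac1{M-\kappa+2}+\frac1{M+\kappa}-\frac2M\Big)dy=\int_E\frac{2\,(\kappa(\kappa-2)-M)}{M(M+\kappa)(M-\kappa+2)}\,dy .$$
If $\kappa\le3$, then $\kappa(\kappa-2)\le\kappa<M$, which proves (ii).

In (iii) we therefore have $\kappa>3$. Write $\Theta(z)=\int_0^\infty e^{-z\tau}\varphi(\tau)\,d\tau$, where
$$\varphi(\tau)=\big(e^{(\kappa-2)\tau}+e^{-\kappa\tau}-2\big)\,e^{-\kappa\tau}\int_Ee^{-y\tau}dy .$$
The first factor is convex and unbounded, and it vanishes at $0$ with slope $-2$. So there is $\tau_0>0$ such that $\varphi(\tau)$ has the sign of $\tau-\tau_0$. It follows that $e^{z\tau_0}\Theta(z)$ is strictly decreasing.
\end{proof}

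\noindent{\bf Reduction to $\kappa\ge2$.} Regard a stable solution of \eqref{eq} or \eqref{sys} as a function on $\R^{N+d}$ that does not depend on the last $d$ variables. It is still a stable solution. For the equations and for \eqref{lin} this follows from Fubini's theorem. For \eqref{stabeq}, apply the inequality on each slice and use $|\xi'|^{2s}\le|\xi|^{2s}$.

This operation preserves $\alpha,\beta$ and replaces $\kappa$ by $\kappa+d/2$; for \eqref{eq} we take $p=q=p_0$. Suppose that \eqref{JL} is known to be necessary whenever $\kappa\ge2$. A stable solution with $\kappa<2$ would produce one with $2\le\kappa<5/2$, contrary to Lemma \ref{gam}(ii). So in both necessity proofs we may assume $\kappa\ge2$. In particular $N>4+2s$.

The next lemma adapts the cutoff argument of \cite[Lemma 3.3]{LLZ}.

\begin{lemma}\label{energy}
Let $N\ge2$ and $F,H\ge0$, with $F$, $H$, $G*F$, $G*H$ locally bounded. Put $d\pi=F(x)G(x-y)H(y)\,dx\,dy$ and $e=F\,(G*H)+H\,(G*F)$. Suppose that there is $\theta>1$ with
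$$2\theta\iint\chi(x)\chi(y)\,d\pi\le\int\chi^2e\,dx\qquad\text{for all }0\le\chi\in C_c^\infty(\R^N).$$
Then $\int_{B_R}e\,dx\le CR^{N-2s}m_F(R)m_H(R)$ for all $R>0$.
\end{lemma}

\begin{proof}
Since $\int\chi^2e\,dx=\iint(\chi(x)^2+\chi(y)^2)\,d\pi$, we have
$$(1-1/\theta)\int\chi^2e\,dx\le\iint(\chi(x)-\chi(y))^2d\pi .$$
Take $\chi=\rho^N$, where $0\le\rho\in C_c^\infty(B_{2R})$, $\rho=1$ on $B_R$ and $|\nabla\rho|\le C/R$. By the mean value theorem and Young's inequality,
$$(\chi(x)-\chi(y))^2\le\varepsilon(\chi(x)^2+\chi(y)^2)+C_\varepsilon|\rho(x)-\rho(y)|^{2N}.$$
For small $\varepsilon$, the first term on the right is absorbed. For the second, use
$$|\rho(x)-\rho(y)|^{2N}G(x-y)\le CR^{N-2s}(R+|x|)^{2s-N}(R+|y|)^{2s-N}.\qedhere$$
\end{proof}

\begin{proof}[Proof of the necessity of \eqref{JL1}]
Let $u$ be a nontrivial bounded nonnegative stable solution, with $\kappa=\ell-2s/(p_0-1)\ge2$. Suppose that \eqref{JL1} fails. Then we can fix $\gamma\in(\kappa,\ell)$ and $p_1\in(1,p_0)$ such that
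\begin{equation}\label{choice}
p_1\lambda_0>\lambda(\ell),\qquad\text{where }\lambda_0=\lambda(\ell-\gamma)=\lambda(\ell+\gamma).
\end{equation}
Choose $\varepsilon>0$ and $\theta>1$ such that $tf'\ge p_1f$ on $(0,\varepsilon]$ and $tf'\ge\theta f$ on $(0,\|u\|_\infty]$. By (F1), $G*f(u)$ is finite, so $\inf u=0$. Hence $u=G*f(u)>0$.

\smallskip\noindent{\bf Step 1. Integrability.} Let $p>p_0$. By \eqref{hyp}, $f(u)\ge cu^p$. Thus $m=m_{f(u)}$ satisfies $m(R)\ge cR^{2s}m(R)^p$, that is, $m(R)\le CR^{-2s/(p-1)}$.

By density and Fatou's lemma, \eqref{stabeq} extends to $\dot H^s$. Apply it to $\varphi=G*\phi$, with $\phi\ge0$ bounded and compactly supported. Since
$$[\varphi]^2=\int\phi\varphi\le\Big(\int\frac{\phi^2}{f'(u)}\Big)^{1/2}\Big(\int f'(u)\varphi^2\Big)^{1/2},$$
we get $\int\phi\,(G*\phi)\le\int\phi^2/f'(u)$. Taking $\phi=\chi f(u)$ shows that Lemma \ref{energy} applies with $F=H=f(u)$. That lemma, the bound $uf(u)\ge cu^{p+1}$ and H\"older's inequality give
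$$\int_{B_R}uf(u)\,dx\le CR^{N-2s-\frac{4s}{p-1}},\qquad\int_{B_R}u^2dx\le CR^{N-\frac{4s}{p-1}}.$$
As $p\downarrow p_0$, the exponents tend to $2\kappa$ and $2\kappa+2s$. Therefore, wherever the origin is placed, the following integrals are finite for $0\le w\le u$:
$$I_1=\int_{\{u\le\varepsilon\}}\frac{uf(u)}{|x|^{2\gamma}}dx,\qquad I_2=\int_{\{u>\varepsilon\}}\frac{uf(u)}{|x|^{2\gamma}}dx,\qquad J(w)=\int\frac{w^2}{|x|^{2\gamma+2s}}dx .$$

\smallskip\noindent{\bf Step 2. A weighted inequality.} Let $\eta=|x|^{-\gamma}$, $\eta_n=(\min\{\eta,n\}-1/n)_+$, and $w=G*F$ with $0\le F\le f(u)$. Then
$$[w\eta_n]^2\le\int Fw\eta^2dx+\frac{c_{N,s}}2\iint w(x)w(y)\frac{(\eta(x)-\eta(y))^2}{|x-y|^{N+2s}}\,dx\,dy .$$
Indeed, with $\eta_n$ in place of $\eta$ on the right, this is an identity for smooth bounded $w$, obtained by testing with $w\eta_n^2$. Mollification and Fatou's lemma give the inequality for our $w$. Finally, $\eta_n\le\eta$ and $|\eta_n(x)-\eta_n(y)|\le|\eta(x)-\eta(y)|$.

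Let $h=|x|^{\gamma-\ell}$. We have $2w(x)w(y)\le w(x)^2h(y)/h(x)+w(y)^2h(x)/h(y)$, and
\begin{align*}
c_{N,s}\int h(y)\frac{(\eta(x)-\eta(y))^2}{|x-y|^{N+2s}}dy&=2\eta(-\Delta)^s(h\eta)-\eta^2(-\Delta)^sh-(-\Delta)^s(h\eta^2)\\
&=2(\lambda(\ell)-\lambda_0)\,h\,|x|^{-2\gamma-2s}.
\end{align*}
Hence $\lambda(\ell)\ge\lambda_0$ and
\begin{equation}\label{gs}
[w\eta_n]^2\le\int Fw\eta^2dx+(\lambda(\ell)-\lambda_0)J(w).
\end{equation}
Split $u=w_1+w_2$, where $w_1=G*(f(u)1_{\{u\le\varepsilon\}})$. Combine \eqref{gs} with stability when $w=u$, and with Hardy's inequality when $w=w_1$. Letting $n\to\infty$, we obtain
\begin{equation}\label{two}
(p_1-1)I_1+(\theta-1)I_2\le(\lambda(\ell)-\lambda_0)J(u),\qquad\lambda_0J(w_1)\le I_1 .
\end{equation}

\smallskip\noindent{\bf Step 3. Choice of the origin.} The mean of $G(\cdot-y)$ over $B_R$ is at most $CG(y)$. So the mean of $u$ over $B_R$ is at most $Cu(0)$ for every $R$.

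For $|y|=1$, the function $x\mapsto G(x-y)|x|^{-2\gamma-2s}$ is integrable. Separate the part of $B_L$ where it is at most $L$ from the rest of $\R^N$. For all $R>0$ this gives
$$\int G(x-y)|x|^{-2\gamma-2s}u(Rx)\,dx\le CL^{N+1}u(0)+\delta_L\|u\|_\infty=:\omega,$$
where $\delta_L\to0$ as $L\to\infty$. Since $\inf u=0$, we can make $\omega$ as small as we wish by choosing $L$ and then translating $u$.

By scaling, $G*(u|x|^{-2\gamma-2s})\le\omega|x|^{-2\gamma}$. Fubini's theorem then yields $\int uw_2|x|^{-2\gamma-2s}dx\le\omega I_2/\varepsilon$. As $u^2\le w_1^2+2uw_2$, we get $J(u)\le J(w_1)+2\omega I_2/\varepsilon$. Now \eqref{two} gives
$$\Big(p_1-\frac{\lambda(\ell)}{\lambda_0}\Big)I_1+\Big(\theta-1-\frac{2\omega\lambda(\ell)}\varepsilon\Big)I_2\le0 .$$
By \eqref{choice}, both coefficients are positive for small $\omega$. This is impossible, since $I_1+I_2>0$.
\end{proof}

\section{Some technical lemmas for the system}\label{s3}

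In this section $N\ge2$. We begin with the stability inequality and an a priori estimate.

\begin{lemma}\label{stab}
Let $(u,v)$ be a stable positive solution of \eqref{sys}. Then $u=G*v^p$ and $v=G*u^q$. For all measurable $\phi,\psi\ge0$,
\begin{equation}\label{bil}
pq\Big(\iint\phi(x)G(x-y)\psi(y)\,dx\,dy\Big)^2\le\int v^{1-p}\phi^2dx\int u^{1-q}\psi^2dx .
\end{equation}
\end{lemma}

\begin{proof}
By (F1), $G*u^q$ and $G*v^p$ are finite. So $\inf u=\inf v=0$, and the constants in (F1) vanish. Put $P=pv^{p-1}\zeta_2$ and $Q=qu^{q-1}\zeta_1$. By (F1) again, $G*P\le\zeta_1$ and $G*Q\le\zeta_2$. The Cauchy--Schwarz inequality bounds the square of the double integral by
$$\int\frac{\phi^2}P\,(G*Q)\,dx\int\frac{\psi^2}Q\,(G*P)\,dx\le\int\frac{\phi^2}{pv^{p-1}}dx\int\frac{\psi^2}{qu^{q-1}}dx.\qedhere$$
\end{proof}

\begin{proposition}\label{apriori}
If $pq>1$, every stable positive solution of \eqref{sys} satisfies
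$$\int_{B_R}(u^{q+1}+v^{p+1})\,dx\le CR^{2\kappa}\qquad\text{for all }R>0.$$
\end{proposition}

\begin{proof}
The integral equations give $m_{v^p}(R)\ge cR^{2s}m_{u^q}(R)^p$ and $m_{u^q}(R)\ge cR^{2s}m_{v^p}(R)^q$. Hence $m_{v^p}(R)\le CR^{-\alpha}$ and $m_{u^q}(R)\le CR^{-\beta}$. By \eqref{bil} with $\phi=\chi v^p$ and $\psi=\chi u^q$, Lemma \ref{energy} applies with $F=v^p$, $H=u^q$ and $\theta=\sqrt{pq}$.
\end{proof}

We turn to the factorization. Let $d\nu=|x|^{-N}dx$. For $0<\rho<1$ let
$$P_\rho(\omega,\xi)=\frac{1-\rho^2}{|S^{N-1}|\,(1-2\rho\,\omega\cdot\xi+\rho^2)^{N/2}}$$
be the Poisson kernel of the unit ball. For $\tau>0$ define
$$T_\tau F(r\omega)=\int_{S^{N-1}}P_{e^{-\tau}}(\omega,\xi)F(e^\tau r\xi)\,d\xi .$$
This is the Poisson semigroup on the sphere combined with a translation in $\log r$. So $(T_\tau)$ is a strongly continuous semigroup of positive contractions on $L^r(\nu)$ for $1<r<\infty$. The same holds for its adjoint $(T_\tau^*)$ with respect to $\nu$. For $z\ge0$ put
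$$\mathcal R_z=\int_0^\infty e^{-z\tau}g(\tau)T_\tau\,d\tau,\qquad g(\tau)=\frac{2^{1-s}}{\Gamma(s)}(1-e^{-2\tau})^{s-1}.$$
These operators act on nonnegative measurable functions. The Beta integral gives $\int_0^\infty e^{-z\tau}g\,d\tau=1/b(z)$, so $\mathcal R_z$ is bounded on $L^r(\nu)$ for $z>0$. From the definition,
\begin{equation}\label{twist}
\mathcal R_0(|x|^{-z}F)=|x|^{-z}\mathcal R_zF,\qquad\mathcal R_0^*(|x|^zF)=|x|^z\mathcal R_z^*F .
\end{equation}
For $F\ge0$, write $\widetilde F=\mathcal R_0^*(|x|^NF)$. The following identity is a form of the factorization in \cite{Rub}. We include the short proof.

\begin{lemma}\label{fact}
For measurable $F,H\ge0$ we have $G*H=\mathcal R_0(|x|^{2s-N}\widetilde H)$. Consequently,
$$\iint F(x)G(x-y)H(y)\,dx\,dy=\int|x|^{2s-N}\widetilde F\,\widetilde H\,d\nu .$$
\end{lemma}

\begin{proof}
Let $x=r_1\omega_1$ and $y=r_2\omega_2$. By the semigroup property, the kernel of $\mathcal R_0|\cdot|^{2s-N}\mathcal R_0^*$ with respect to $\nu$ is
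$$\int_{\max\{r_1,r_2\}}^\infty g\Big(\log\frac r{r_1}\Big)g\Big(\log\frac r{r_2}\Big)\,r^{2s-N}P_\rho(\omega_1,\omega_2)\,\frac{dr}r,\qquad\rho=\frac{r_1r_2}{r^2}.$$
Substitute $t=(r^2-r_1^2)(r^2-r_2^2)/r^2$. Then $dt=2r^2(1-\rho^2)\,dr/r$ and
$$r^2(1-2\rho\,\omega_1\cdot\omega_2+\rho^2)=t+|x-y|^2 .$$
The kernel becomes
$$\frac{4^{1-s}}{2|S^{N-1}|\Gamma(s)^2}\int_0^\infty\frac{t^{s-1}\,dt}{(t+|x-y|^2)^{N/2}}=G(x-y).\qedhere$$
\end{proof}

Next we compare the operators $\mathcal R_z$ for different $z$. Let $\mu$ be the probability measure on $(0,1)$ with density proportional to $\theta^s(1-\theta)^{-s}$. For $z,\gamma>0$ set
$$k_\gamma(\tau)=s\gamma e^{-2s\tau}\int_0^1(1-\theta+\theta e^{-2\tau})^{\gamma/2-1}d\mu(\theta),\qquad K_{z,\gamma}=\int_0^\infty e^{-z\tau}k_\gamma(\tau)T_\tau\,d\tau .$$

\begin{lemma}\label{ker}
Let $z,\gamma>0$.
\begin{enumerate}
\item[(i)] $\int_0^\infty e^{-z\tau}k_\gamma\,d\tau=1-b(z)/b(z+\gamma)$.
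\item[(ii)] $\mathcal R_z=\mathcal R_{z+\gamma}+K_{z,\gamma}\mathcal R_z$, both on $L^r(\nu)$ and on nonnegative functions.
\item[(iii)] $k_{2\gamma}(\tau)\ge2e^{-\gamma\tau}k_\gamma(\tau)$.
\item[(iv)] If $\gamma\ge2$, then $k_\gamma$ is decreasing and log-convex.
\end{enumerate}
\end{lemma}

\begin{proof}
Gauss's summation formula gives the absolutely convergent expansion
$$\frac{b(z)}{b(z+\gamma)}={}_2F_1\Big(s,-\frac\gamma2;\frac z2+s;1\Big)=1+\sum_{n\ge1}\frac{(s)_n(-\gamma/2)_n}{n!\,(z/2+s)_n}.$$
Insert $1/(a)_n=\frac1{(n-1)!}\int_0^1\rho^{a-1}(1-\rho)^{n-1}d\rho$ with $a=z/2+s$. This gives
$$1-\frac{b(z)}{b(z+\gamma)}=\frac{s\gamma}2\int_0^1\rho^{z/2+s-1}\,{}_2F_1\Big(1-\frac\gamma2,1+s;2;1-\rho\Big)d\rho .$$
By Euler's integral, the hypergeometric function here equals $\int(1-\theta+\theta\rho)^{\gamma/2-1}d\mu$. Setting $\rho=e^{-2\tau}$ proves (i).

By (i) and uniqueness of Laplace transforms, $g=e^{-\gamma\tau}g+k_\gamma*g$ on $(0,\infty)$. The semigroup property and Tonelli's theorem give (ii).

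Part (iii) follows from $(1-\theta+\theta e^{-2\tau})^{\gamma/2}\ge e^{-\gamma\tau}$. For (iv), note that $1-\theta+\theta e^{-2\tau}$ is decreasing and log-convex in $\tau$. Nonnegative powers, products and integrals preserve these properties.
\end{proof}

Log-convexity yields an inequality that is stronger than the contraction property.

\begin{lemma}\label{res}
Let $k$ be positive, continuous, decreasing, log-convex and integrable on $[0,\infty)$. Put $K=\int_0^\infty k(\tau)T_\tau\,d\tau$ and $a=\int_0^\infty k\,d\tau$. For $1<r<\infty$ and $0\le F\in L^r(\nu)$,
$$\int(K^*F)^r\,d\nu\le a\int(K^*F)^{r-1}F\,d\nu .$$
\end{lemma}

\begin{proof}
For $\varepsilon>0$, let $a_n=\varepsilon k(n\varepsilon)$, $S=T_\varepsilon^*$ and $F_\varepsilon=\sum_{n\ge0}a_nS^nF$. The sequence $(a_n)$ is positive and log-convex. For such a sequence, Kaluza's theorem \cite{Kal} states that
$$\Big(\sum_{n\ge0}a_nt^n\Big)^{-1}=\frac1{a_0}-\sum_{n\ge1}d_nt^n\qquad\text{with }d_n\ge0 .$$
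Comparing coefficients gives $d_n\le a_n/a_0^2$, so the identity holds at $t=1$. It also shows that $F=F_\varepsilon/a_0-\sum_{n\ge1}d_nS^nF_\varepsilon$. Since $S$ is a contraction, H\"older's inequality gives
$$\int F_\varepsilon^{r-1}F\,d\nu\ge\Big(\frac1{a_0}-\sum_{n\ge1}d_n\Big)\int F_\varepsilon^r\,d\nu=\frac1{\sum_{n\ge0}a_n}\int F_\varepsilon^r\,d\nu .$$
As $\varepsilon\to0$, we have $\sum a_n\to a$ and $F_\varepsilon\to K^*F$ in $L^r(\nu)$.
\end{proof}

We can now prove the main estimate. It concerns a single function and does not involve the system.

\begin{proposition}\label{key}
Let $p\ge1$, $z>0$, $\gamma\ge2$ and $0<V\in L^{p+1}(\nu)$. Put
$$K=K_{z+\gamma,\gamma},\qquad K'=K_{z,2\gamma},\qquad A=\max\Big\{A_\gamma(z),\frac{p+1}2\Big\}.$$
Then
$$\int V^{1-p}\,(V^p-K^*V^p)_+^2\,d\nu\le A\int V^p\,(V-K'V)\,d\nu .$$
\end{proposition}

\begin{proof}
By homogeneity we may assume that $V^{p+1}d\nu$ is a probability measure. Denote its expectation by $\mathbb E$, and put $y=K^*V^p/V^p$. The left side is $\mathbb E(1-y)_+^2$.

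By Lemma \ref{ker}(i), the kernels of $K$ and $K'$ have masses
$$a=1-\frac{b(z+\gamma)}{b(z+2\gamma)},\qquad a'=1-\frac{b(z)}{b(z+2\gamma)}.$$
Thus $0<a<1$ and $(1-a)^2=A_\gamma(z)(1-a')\le A(1-a')$.

By Lemma \ref{ker}(iii), $K'-2K$ has a nonnegative kernel, of mass $a'-2a$. H\"older's inequality gives $\int V^p(K'-2K)V\,d\nu\le a'-2a$. Since $\int V^pKV\,d\nu=\mathbb Ey$, this means that
\begin{equation}\label{k1}
\int V^p(V-K'V)\,d\nu\ge1-a'+2(a-\mathbb Ey).
\end{equation}
By Lemma \ref{ker}(iv), Lemma \ref{res} applies to $K$, with $F=V^p$ and $r=1+1/p$. It gives
\begin{equation}\label{k2}
\mathbb E\big[y^{1/p}(y-a)\big]\le0 .
\end{equation}

We claim that, for every $t\ge0$,
\begin{equation}\label{k3}
(1-t)_+^2\le(1-a)^2+2A(a-t)+2(A-1+a)(t/a)^{1/p}(t-a).
\end{equation}
To see this, write
$$(1-t)_+^2-(1-a)^2+2(1-a)(t-a)=D(t)(t-a).$$
Here $D(t)=t-a$ for $t\le1$, and $D(t)=2(1-a)-(1-a)^2/(t-a)$ for $t\ge1$. So $D'=1$ on $(0,1)$, and $D'(t)=(1-a)^2/(t-a)^2\le t^{-2}$ on $(1,\infty)$. In both cases $D'(t)\le t^{1/p-1}$. As $D(a)=0$, it follows that
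$$D(t)(t-a)\le p\,a^{1/p}\big((t/a)^{1/p}-1\big)(t-a).$$
By the arithmetic--geometric mean inequality, $p\,a^{1/p}\le p-1+a\le2(A-1+a)$. Rearranging gives \eqref{k3}.

Now put $t=y$ in \eqref{k3} and take expectations. By \eqref{k2} and \eqref{k1},
$$\mathbb E(1-y)_+^2\le A(1-a')+2A(a-\mathbb Ey)\le A\int V^p(V-K'V)\,d\nu.\qedhere$$
\end{proof}

\section{Proof of Theorem \ref{t2}}\label{s4}

\subsection{Necessity}
Let $(u,v)$ be a stable positive solution, with $p\ge q\ge1$ and $pq>1$. By the reduction in Section \ref{s2}, we may assume $\kappa\ge2$. Fix $\gamma\in(\kappa,N/2)$ and put
$$\alpha_\gamma=\frac{N-2\gamma}{q+1},\qquad\beta_\gamma=\frac{N-2\gamma}{p+1},\qquad\mathcal I=\int|x|^{2s-N-2\gamma}\,\widetilde{v^p}\;\widetilde{u^q}\,d\nu>0 .$$

We first construct the test function attached to $v$. Write $z=\beta_\gamma$ and $V=|x|^zv$, and let $K,K'$ be as in Proposition \ref{key}. By Proposition \ref{apriori},
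$$\int V^{p+1}d\nu=\int v^{p+1}|x|^{-2\gamma}dx<\infty .$$
Since $N-pz=z+2\gamma$, \eqref{twist} gives
\begin{equation}\label{vt}
\widetilde{v^p}=|x|^{z+2\gamma}\,\mathcal R^*_{z+2\gamma}V^p .
\end{equation}
By Lemma \ref{fact} and \eqref{twist}, the equation $v=G*u^q$ reads $V=\mathcal R_zW$, where $W=|x|^{z+2s-N}\widetilde{u^q}$. Using \eqref{vt} and Lemma \ref{ker}(ii), we find
\begin{equation}\label{I}
\mathcal I=\int V^p\,\mathcal R_{z+2\gamma}W\,d\nu=\int V^p(V-K'V)\,d\nu<\infty .
\end{equation}

Define
$$\phi=|x|^{z+\gamma-N}(V^p-K^*V^p)_+ .$$
By Lemma \ref{ker}(ii), $\mathcal R^*_{z+\gamma}(1-K^*)=\mathcal R^*_{z+2\gamma}$ on $L^{(p+1)/p}(\nu)$. The operator $\mathcal R^*_{z+\gamma}$ is positive, so
\begin{equation}\label{dom}
\widetilde\phi=|x|^{z+\gamma}\,\mathcal R^*_{z+\gamma}(V^p-K^*V^p)_+\ge|x|^{z+\gamma}\,\mathcal R^*_{z+2\gamma}V^p=|x|^{-\gamma}\,\widetilde{v^p}.
\end{equation}
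On the other hand, Proposition \ref{key} and \eqref{I} give
$$\int v^{1-p}\phi^2dx=\int V^{1-p}(V^p-K^*V^p)_+^2\,d\nu\le\max\Big\{A_\gamma(\beta_\gamma),\frac{p+1}2\Big\}\,\mathcal I .$$

The quantity $\mathcal I$ is unchanged when $(v,p)$ and $(u,q)$ are exchanged. So the same construction gives $\psi\ge0$ with
$$\widetilde\psi\ge|x|^{-\gamma}\,\widetilde{u^q},\qquad\int u^{1-q}\psi^2dx\le\max\Big\{A_\gamma(\alpha_\gamma),\frac{q+1}2\Big\}\,\mathcal I .$$
Lemma \ref{fact} and \eqref{dom} now yield $\iint\phi(x)G(x-y)\psi(y)\,dx\,dy\ge\mathcal I$. We insert these bounds in \eqref{bil}, divide by $\mathcal I^2$, and let $\gamma\downarrow\kappa$. Since $N-2\kappa=(q+1)\alpha=(p+1)\beta$, we obtain
\begin{equation}\label{max}
pq\le\max\Big\{A_\kappa(\beta),\frac{p+1}2\Big\}\,\max\Big\{A_\kappa(\alpha),\frac{q+1}2\Big\}.
\end{equation}

It remains to remove the maxima. As $p\ge q\ge1$, we have $\beta\le\alpha\le\beta+2s$. Therefore
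$$\frac{p+1}2=\frac{\alpha+\beta+2s}{2\beta}\le1+\frac{2s}\beta,\qquad\frac{q+1}2=\frac{\alpha+\beta+2s}{2\alpha}<1+\frac{2s}\alpha .$$
Suppose that $A_\kappa(\beta)<(p+1)/2$. Then $\Theta(\beta)<0$, and Lemma \ref{gam}(iii) gives $\Theta(\alpha)<0$, that is, $A_\kappa(\alpha)<1+2s/\alpha$. The right side of \eqref{max} is then smaller than $(1+2s/\beta)(1+2s/\alpha)=pq$, a contradiction.

Hence $A_\kappa(\beta)\ge(p+1)/2$. By Lemma \ref{gam}(i),
$$A_\kappa(\alpha)\ge\frac\beta\alpha A_\kappa(\beta)=\frac{q+1}{p+1}A_\kappa(\beta)\ge\frac{q+1}2 .$$
So \eqref{max} says that $pq\le A_\kappa(\alpha)A_\kappa(\beta)$. By \eqref{equiv}, this is \eqref{JL}.\qed

\subsection{Sufficiency}
Let $p,q>0$ and $pq>1$, and assume \eqref{JL}. Define $c_1,c_2>0$ by $\lambda(\alpha)c_1=c_2^p$ and $\lambda(\beta)c_2=c_1^q$. Put $u_*=c_1|x|^{-\alpha}$ and $v_*=c_2|x|^{-\beta}$.

We look for $u=u_*U(t)$ and $v=v_*V(t)$, where $t=\log|x|$. The equations $u=G*v^p$ and $v=G*u^q$ become
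\begin{equation}\label{front}
U=\mathcal P_1V^p,\qquad V=\mathcal P_2U^q,\qquad\text{where }\mathcal P_iF(t)=\int_\R F(t+\tau)\mu_i(\tau)\,d\tau .
\end{equation}
Here
$$\mu_1(\tau)=\lambda(\alpha)e^{(2\ell-\alpha)\tau}\int_{S^{N-1}}G(e_1-e^\tau\omega)\,d\omega,$$
and $\mu_2$ is defined in the same way with $\beta$. By (F3),
\begin{equation}\label{mom}
\int_\R e^{-z\tau}\mu_1(\tau)\,d\tau=\frac{\lambda(\alpha)}{\lambda(\alpha+z)}\qquad\text{for }0<\alpha+z<2\ell,
\end{equation}
and similarly for $\mu_2$. In particular, $\mu_1$ and $\mu_2$ are positive probability densities. The only constant solutions of \eqref{front} are $(0,0)$ and $(1,1)$.

\smallskip\noindent{\bf Step 1. A truncated problem.} For $1/2\le\theta<1$, prescribe $(U,V)=(\theta^\alpha,\theta^\beta)$ on $[0,\infty)$ and impose \eqref{front} on $(-\infty,0)$. Since $p\beta>\alpha$ and $q\alpha>\beta$, the constant pair $(\theta^\alpha,\theta^\beta)$ is a supersolution. Iterating from it gives a decreasing sequence of nondecreasing pairs, which converges to a solution $(U_\theta,V_\theta)$.

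This solution is continuous on $(-\infty,0)$. Its limit at $-\infty$ is a constant solution of \eqref{front}, hence $(0,0)$. Moreover $\mu_1\ge ce^{-\alpha\tau}$ and $\mu_2\ge ce^{-\beta\tau}$ for $\tau>0$. Thus $U_\theta\ge ce^{\alpha t}$ and $V_\theta\ge ce^{\beta t}$ for $t<0$, uniformly in $\theta$.

We claim that $U_\theta\to1$ pointwise as $\theta\to1$. By Helly's theorem, it suffices to consider a pointwise limit $(U,V)$ along a sequence $\theta\to1$. The function $w=-\log U\ge0$ vanishes on $[0,\infty)$ and grows at most linearly at $-\infty$. Two applications of Jensen's inequality give $w\le pq\,\mathcal P_1\mathcal P_2w$.

Let $M=\sup e^{\kappa t}w(t)<\infty$. Then
$$e^{\kappa t}w(t)\le M\varrho(t),\qquad\varrho(t)=pq\int_{-\infty}^{-t}e^{-\kappa\tau}(\mu_1*\mu_2)(\tau)\,d\tau .$$
The function $\varrho$ is strictly decreasing. By \eqref{mom} and \eqref{JL},
$$\varrho(-\infty)=\frac{pq\,\lambda(\alpha)\lambda(\beta)}{\lambda(\alpha+\kappa)\lambda(\beta+\kappa)}\le1,$$
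because $\alpha+\kappa$ and $\beta+\kappa$ equal $\ell\pm(\alpha-\beta)/2$. If $M>0$, choose $L$ such that $e^{\kappa t}w\le M/2$ for $t\le-L$. Then $M\le M\max\{1/2,\varrho(-L)\}<M$, which is absurd. This proves the claim.

\smallskip\noindent{\bf Step 2. An entire solution.} By Step 1, for $\theta$ near $1$ there are points $t_\theta<0$ with $U_\theta(t_\theta)=1/2$, and $t_\theta\to-\infty$. Translate $t_\theta$ to $0$, and use Helly's theorem and dominated convergence. We obtain a nondecreasing solution of \eqref{front} on $\R$, with values in $[0,1]^2$ and $U(0)=1/2$. Its limits are $(0,0)$ at $-\infty$ and $(1,1)$ at $+\infty$.

\smallskip\noindent{\bf Step 3. Regularity.} Fix $\vartheta\in(0,1)$. Put $Z=\max\{U^{1/\alpha},V^{1/\beta}\}$, so that $V^p\le Z^{\alpha+2s}$ and $U^q\le Z^{\beta+2s}$. For $\eta>0$ let $M_\eta=\sup Z/(e^{\vartheta t}+\eta)<\infty$. Given $\delta>0$, choose $t_0$ such that $Z^{2s}\le\delta$ on $(-\infty,t_0]$. Then, on $\R$,
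$$V^p\le(\delta M_\eta^\alpha+e^{-\vartheta\alpha t_0})(e^{\vartheta t}+\eta)^\alpha .$$
By \eqref{mom}, $\int(1+e^{\vartheta\alpha\tau})\mu_1\,d\tau<\infty$. So $U$ obeys the same bound, up to a factor independent of $\delta$ and $\eta$. The analogous bound holds for $V$, with $\beta$ in place of $\alpha$. Taking $\delta$ small shows that $M_\eta$ stays bounded as $\eta\to0$.

Hence $u\le C|x|^{-(1-\vartheta)\alpha}$ and $v\le C|x|^{-(1-\vartheta)\beta}$. For $\vartheta$ close to $1$, these bounds and $u\le u_*$, $v\le v_*$ show that $u=G*v^p$ and $v=G*u^q$ are bounded. They are positive, so repeated use of (F2) shows that they are smooth solutions of \eqref{sys}.

\smallskip\noindent{\bf Step 4. Stability.} Put
$$\zeta_1=\alpha u+x\cdot\nabla u=u_*U',\qquad\zeta_2=\beta v+x\cdot\nabla v=v_*V'.$$
These functions are smooth, nonnegative and not identically zero. Since $U$ and $V$ are monotone, Tonelli's theorem allows us to differentiate \eqref{front}. This gives
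$$\zeta_1=G*(pv^{p-1}\zeta_2),\qquad\zeta_2=G*(qu^{q-1}\zeta_1)$$
almost everywhere, and hence everywhere by (F2). So $\zeta_1,\zeta_2$ are positive, belong to $\mathcal X$, and solve \eqref{lin}. This completes the proof of Theorem \ref{t2}.\qed

\begin{proof}[End of the proof of Theorem \ref{t1}]
When $p=q=p_0$, the construction above gives $u=v$. By \cite[Lemma 3.1]{DN}, \eqref{lin} implies $\sqrt{pq}\int u^{\frac{q-1}2}v^{\frac{p-1}2}\varphi^2dx\le[\varphi]^2$ for $\varphi\in C_c^\infty(\R^N)$. This is \eqref{stabeq} for $f(t)=t^{p_0}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
If a stable positive solution exists, then \eqref{JL} holds. So $0<\kappa<\ell$, and by \eqref{equiv} one of $\Theta(\alpha),\Theta(\beta)$ is nonnegative. Lemma \ref{gam}(iii) gives $\Theta(0)>0$, that is, $b(\kappa)^2>b(2)b(2\kappa)$. By Lemma \ref{gam}(i), $b(\ell)^2>b(2)b(2\ell)$. This is the negation of \eqref{gelf}.
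\end{proof}

\begin{thebibliography}{99}

\bibitem{CDG} W. Chen, L. Dupaigne, M. Ghergu, A new critical curve for the Lane--Emden system, Discrete Contin. Dyn. Syst. 34 (2014), 2469--2479.

\bibitem{Cow} C. Cowan, Liouville theorems for stable Lane--Emden systems and biharmonic problems, Nonlinearity 26 (2013), 2357--2371.

\bibitem{DDW} J. D\'avila, L. Dupaigne, J. Wei, On the fractional Lane--Emden equation, Trans. Amer. Math. Soc. 369 (2017), 6087--6104.

\bibitem{DN} A. T. Duong, V. H. Nguyen, Liouville type theorems for fractional elliptic problems, arXiv:2004.12609.

\bibitem{DF} L. Dupaigne, A. Farina, Stable solutions of $-\Delta u=f(u)$ in $\R^N$, J. Eur. Math. Soc. 12 (2010), 855--882.

\bibitem{DGH} L. Dupaigne, M. Ghergu, H. Hajlaoui, Asymptotically homogeneous solutions of the supercritical Lane--Emden system, Calc. Var. Partial Differential Equations.

\bibitem{Far} A. Farina, On the classification of solutions of the Lane--Emden equation on unbounded domains of $\R^N$, J. Math. Pures Appl. 87 (2007), 537--561.

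\bibitem{FLS} R. L. Frank, E. H. Lieb, R. Seiringer, Hardy--Lieb--Thirring inequalities for fractional Schr\"odinger operators, J. Amer. Math. Soc. 21 (2008), 925--950.

\bibitem{Haj} H. Hajlaoui, Liouville type theorems for stable solutions of the weighted fractional Lane--Emden system, arXiv:2202.04002.

\bibitem{HHM} H. Hajlaoui, A. Harrabi, F. Mtiri, Liouville theorems for stable solutions of the weighted Lane--Emden system, Discrete Contin. Dyn. Syst. 37 (2017), 265--279.

\bibitem{Kal} Th. Kaluza, \"Uber die Koeffizienten reziproker Potenzreihen, Math. Z. 28 (1928), 161--170.

\bibitem{Lan} N. S. Landkof, Foundations of Modern Potential Theory, Springer, 1972.

\bibitem{LLZ} K. Li, H. Lu, Z. Zhang, Classification for stable solutions of the H\'enon--Lane--Emden system, arXiv:2612.33227.

\bibitem{MW} L. Mei, J. Wei, A proof of the fractional Lane--Emden conjecture, arXiv:2610.10188.

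\bibitem{OAI} OpenAI, The subcritical H\'enon--Lane--Emden conjecture, preprint, September 2026.

\bibitem{RO} X. Ros-Oton, Regularity for the fractional Gelfand problem up to dimension 7, J. Math. Anal. Appl. 419 (2014), 10--19.

\bibitem{Rub} B. Rubin, Fractional Integrals and Potentials, Longman, 1996.

\bibitem{Sil} L. Silvestre, Regularity of the obstacle problem for a fractional power of the Laplace operator, Comm. Pure Appl. Math. 60 (2007), 67--112.

\bibitem{Wei} H. F. Weinberger, Long-time behavior of a class of biological models, SIAM J. Math. Anal. 13 (1982), 353--396.

\bibitem{Xiao} Y. Xiao, Universal H\"older estimates for stable solutions to semilinear equations of fractional order, arXiv:2610.24727.

\end{thebibliography}
\end{document}
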